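\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Co}{\mathcal{C}^{\circ}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{ConvHull}

\begin{document}
\title{Bracket algebras, root polytopes, and the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generators of Kirillov's bracket algebra of type $C_n$ correspond to the positive roots, and its relations can be read as reduction rules. M\'esz\'aros proved that the monomial of a ``good'' signed graph has a unique reduced form, whose terms are noncrossing alternating graphs and triangulate a root polytope. This settled a conjecture of Kirillov. We give a short, self-contained proof of her theorem, including its version with a parameter $\beta$. A monomial is good exactly when its roots form a triangular basis for one bilinear form, and uniqueness follows from one inequality for this form. The same argument proves Kirillov's conjecture in type $D_n$.
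\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

The subject of this paper is the reduction of monomials in the bracket algebra of type $C_n$. This noncommutative algebra has a generator for each positive root, and each of its reduction rules rewrites a product of two generators as a sum. A monomial can usually be reduced in many ways, with different outcomes. Kirillov conjectured that for the product of the simple roots the outcome is always the same, and he made the same conjecture in type $D_n$.

M\'esz\'aros treated the type $A_n$ problem in \cite{M1}, relating it to the triangulation of the root polytope by noncrossing alternating trees due to Gelfand, Graev and Postnikov \cite{GGP}. In \cite{M2} she proved the type $C_n$ conjecture as a case of a more general theorem: the monomial of a good graph has a unique reduced form, this form can be written down explicitly, and its terms triangulate the root polytope of the graph. Her proof uses a description of the roots in a cone, a volume computation, and a particular reduction tree built from the type $A_n$ result. It also needs two case analyses, showing that the thirteen conditions defining good graphs survive each rule and that reductions do not get blocked. For type $D_n$ she used noncommutative Gr\"obner bases. We know of no later proof in either type.

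We keep her idea that a reduction subdivides a cone, and we keep her lexicographic order $\prec$ on the roots. The thirteen conditions we replace by one: for a certain bilinear form, $\eu{\alpha}{\gamma}=0$ whenever $\alpha$ stands to the left of $\gamma$. This condition survives reductions by linearity. The inequality $\eu{\alpha}{\gamma}\le0$ for $\alpha\prec\gamma$ then shows both that an irreducible monomial can be sorted by commutations and that distinct sorted monomials have disjoint open cones. These facts determine the reduced form. Graphs are needed only to translate the answer, and volumes only to count its terms.

The tools are borrowed from quiver representations and cluster combinatorics. Up to conventions, our form is the Euler form of a Coxeter element, whose relation to orders on roots is developed by Reading and Speyer \cite{RS}. The vanishing condition is the numerical form of an exceptional sequence \cite{CB}. Sorted sequences of this kind describe positive clusters \cite{BW,IS}, and Lemma \ref{disjoint} is an instance of the uniqueness of cluster expansions \cite{FZ}. Closest to our argument is the work of Josuat-Verg\`es and Nadeau \cite{JN}. Drawing on the theory of the cluster complex, they expand products in a different algebra, the quadratic dual of the dual braid monoid algebra, as sums over the cluster cones inside a given cone. Our contribution is to recognize good monomials as exceptional sequences and to draw from this a direct proof for Kirillov's rules. No result from any of these papers is assumed.

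Section \ref{sec:alg} defines the algebra and states the conjecture. Section \ref{sec:form} introduces the form, and Section \ref{sec:proof} proves the uniqueness theorem (Theorem \ref{main}). Section \ref{sec:graphs} translates between the form and signed graphs. Section \ref{sec:gen} deduces the main results of \cite{M2} in their original form: the reduced forms, the triangulations, and the counts. Section \ref{sec:D} proves the type $D_n$ conjecture, and shows by an example that the more general type $D_n$ statement in \cite{M2} needs a further hypothesis. References to \cite{M2} are to its arXiv version.

\section{The bracket algebra of type $C_n$}
\label{sec:alg}

Let $\Phi^+\subset\R^n$ be the set of positive roots of type $C_n$. To each $\alpha\in\Phi^+$ attach a letter $[\alpha]$, and write
$$x_{ij}=[e_i-e_j],\qquad y_{ij}=[e_i+e_j]\quad(i<j),\qquad z_i=y_{ii}=[2e_i].$$
In inner products and order relations a letter stands for its root.

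The {\bf bracket algebra} $\B^\beta(C_n)$ of \cite[Section 11]{M2} is generated over $\mathbb{Q}[\beta]$ by these letters. (The extra generators $x_{ji}=-x_{ij}$ and $y_{ji}=y_{ij}$ used there play no role.) Its relations are of two kinds. The {\bf commutations} say that letters with no common index commute. The {\bf reduction rules} are, for $i<j$ and $j<k$,
\begin{align}
x_{ij}x_{jk}&\to x_{ik}x_{ij}+x_{jk}x_{ik}+\beta x_{ik},\tag{R1}\\
x_{ij}y_{jk}&\to y_{ik}x_{ij}+y_{jk}y_{ik}+\beta y_{ik},\tag{R2}\\
x_{ik}y_{jk}&\to y_{ij}x_{ik}+y_{jk}y_{ij}+\beta y_{ij},\tag{R3}\\
x_{jk}y_{ik}&\to y_{ij}x_{jk}+y_{ik}y_{ij}+\beta y_{ij},\tag{R4}\\
x_{ij}z_j&\to z_ix_{ij}+y_{ij}z_i+z_jy_{ij}+\beta z_i+\beta y_{ij},\tag{R5}
\end{align}
together with their mirror images, in which every monomial is read backwards.

A monomial is {\bf irreducible} if no rule applies to it, even after commutations. A {\bf reduced form} of a monomial is obtained by applying commutations and rules, one term at a time, until every term is irreducible. Setting $\beta=0$ gives the algebra $\B(C_n)$. Reducing in $\B(C_n)$ amounts to reducing in $\B^\beta(C_n)$ and ignoring the terms divisible by $\beta$, so it is enough to study $\B^\beta(C_n)$.

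\medskip
\noindent{\bf Conjecture 1 (Kirillov; proved in \cite{M2}).} \emph{Any two reduced forms of $w_{C_n}=x_{12}x_{23}\cdots x_{n-1,n}z_n$ agree up to commutations.}
\medskip

All the rules have the same shape. Their left sides are exactly the products $[\gamma][\alpha]$ with $\gamma\cdot\alpha<0$, and each reads
\begin{equation}\label{rule}
[\gamma][\alpha]\to\sum_{s=1}^{r}[\rho_{s-1}][\rho_s]+\beta\sum_{s=1}^{r-1}[\rho_s].
\end{equation}
For (R1)--(R4) and their mirror images, $(\rho_0,\dots,\rho_r)=(\alpha,\alpha+\gamma,\gamma)$. For (R5) the sequence is $(2e_j,\,e_i+e_j,\,2e_i,\,e_i-e_j)$, and for its mirror image it is reversed. In every case the $\rho_s$ sweep out the plane angle from $\alpha$ to $\gamma$ in order, and
\begin{equation}\label{plane}
\rho_{s-1}\cdot\rho_s=-\gamma\cdot\alpha,\qquad \rho_{s-1}\wedge\rho_s=-\gamma\wedge\alpha .
\end{equation}

\section{Exceptional monomials and their cones}
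\label{sec:form}

Define the {\bf Euler form} on $\R^n$ by
$$\eu{u}{v}=\frac12\Big(u\cdot v+\sum_{i<j}(u_iv_j-u_jv_i)\Big).$$
It is a linear function of the pair $(u\cdot v,\,u\wedge v)$, and
\begin{equation}\label{sym}
\eu uv+\eu vu=u\cdot v.
\end{equation}
Let $\chi(P)$ be $1$ if $P$ is true and $0$ otherwise. Since $\eu{e_i}{e_k}=\chi(i\le k)-\frac12$,
\begin{equation}\label{values}
\eu{x_{ij}}{e_k}=\chi(i\le k<j),\qquad \eu{y_{ij}}{e_k}=\chi(j\le k)-\chi(k<i).
\end{equation}
Here and below the notation $y_{ij}$ includes $y_{ii}=z_i$, unless $i<j$ is specified.

The {\bf lexicographic order} $\prec$ of \cite{M2} puts every $y$ before every $x$. Among letters of the same kind, the one with indices $(i,j)$ comes before the one with indices $(k,l)$ if $l<j$, or if $l=j$ and $k<i$.

\begin{lemma}\label{sign} {\bf (Sign Lemma)}
If $\alpha\prec\gamma$, then $\eu\alpha\gamma\le0\le\eu\gamma\alpha$.
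\end{lemma}

\begin{proof}
For $\alpha\prec\gamma$, formula \eqref{values} gives the following values.
\[
\begin{array}{cc|c|c}
\alpha&\gamma&-\eu\alpha\gamma&\eu\gamma\alpha\\ \hline
x_{ij}&x_{kl}&\chi(k<i\le l<j)&\chi(k\le i<l)\\
y_{ij}&x_{kl}&\chi(k<i\le l)+\chi(k<j\le l)&\chi(k\le i<l)+\chi(k\le j<l)\\
y_{ij}&y_{kl}&\chi(k<i\text{ and }l<j)+\chi(l<i)&\chi(k\le i)+\chi(l\le i)
\end{array}
\]
All entries are nonnegative.
\end{proof}

A monomial $m=[\alpha_1]\cdots[\alpha_d]$ is {\bf exceptional} if
$$\eu{\alpha_a}{\alpha_b}=0\quad\text{for all }a<b.$$
It is {\bf standard} if, in addition, $\alpha_1\prec\dots\prec\alpha_d$. For exceptional $m$ the matrix $(\eu{\alpha_a}{\alpha_b})$ is triangular with positive diagonal. The roots of $m$ are therefore linearly independent, and there are only finitely many exceptional monomials. The {\bf open cone} of $m$ is
$$\Co(m)=\{c_1\alpha_1+\dots+c_d\alpha_d\mid c_1,\dots,c_d>0\},$$
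and $\C(m)$ denotes its closure. The empty monomial is standard, with cone $\{0\}$.

\begin{lemma}\label{reduction} {\bf (Reduction Lemma)}
Let $m$ be exceptional. A commutation turns $m$ into an exceptional monomial with the same open cone. A rule turns $m$ into a combination of exceptional monomials whose open cones partition $\Co(m)$.
\end{lemma}

\begin{proof}
Let $[\gamma][\alpha]$ be the factor that is changed, so that $\eu\gamma\alpha=0$. The new letters lie in the span of $\gamma$ and $\alpha$, so the required pairings with the other letters of $m$ still vanish. For a commutation, $\gamma\cdot\alpha=0$, and $\eu\alpha\gamma=0$ by \eqref{sym}. For a rule, $\eu{\rho_{s-1}}{\rho_s}=-\eu\gamma\alpha=0$ by \eqref{plane}.

The open angle between $\alpha$ and $\gamma$ is the disjoint union of the $r$ open angles and the $r-1$ open rays named on the right side of \eqref{rule}. As the roots of $m$ are linearly independent, adding positive multiples of the remaining roots gives a partition of $\Co(m)$.
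\end{proof}

\section{The proof of Kirillov's conjecture}
\label{sec:proof}

We use the Sign Lemma twice, first to identify the irreducible monomials and then to separate their cones.

\begin{lemma}\label{sort}
An irreducible exceptional monomial can be made standard by commutations.
\end{lemma}

\begin{proof}
Suppose it has a factor $[\gamma][\alpha]$ with $\alpha\prec\gamma$. Since $\eu\gamma\alpha=0$, we have $\gamma\cdot\alpha=\eu\alpha\gamma\le0$. No rule applies, so $\gamma\cdot\alpha=0$. The only orthogonal pairs with a common index are the pairs $y_{ij}\prec x_{ij}$, and these are excluded because $\eu{x_{ij}}{y_{ij}}=1$. Hence the two letters commute. Swapping them keeps the monomial exceptional and irreducible and removes one inversion. Repeat until it is sorted.
\end{proof}

\begin{lemma}\label{disjoint}
Distinct standard monomials have disjoint open cones.
\end{lemma}

\begin{proof}
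Let $[\alpha_1]\cdots[\alpha_d]$ and $[\gamma_1]\cdots[\gamma_{d'}]$ be standard, and suppose
$$v=\sum_a c_a\alpha_a=\sum_b c'_b\gamma_b$$
with all coefficients positive. If one monomial is empty, then $v=0$ and so is the other. Otherwise we may assume $\alpha_1\preceq\gamma_1$. The first expansion gives $\eu{\alpha_1}{v}=c_1\eu{\alpha_1}{\alpha_1}>0$. If $\alpha_1\prec\gamma_1$, the second expansion and the Sign Lemma would give $\eu{\alpha_1}{v}\le0$. Thus $\alpha_1=\gamma_1$, and computing $\eu{\alpha_1}{v}$ in both ways shows $c_1=c'_1$. Subtract $c_1\alpha_1$ and use induction.
\end{proof}

\begin{theorem}\label{main}
Let $m$ be an exceptional monomial of degree $d$. Every sequence of reductions of $m$ in $\B^\beta(C_n)$ terminates, and up to commutations the reduced form is
$$\sum_{w}\beta^{\,d-\deg w}\,w,$$
where $w$ ranges over the standard monomials with $\Co(w)\subseteq\Co(m)$. These cones partition $\Co(m)$.
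\end{theorem}

\begin{proof}
By the Reduction Lemma, at every stage the terms have the form $\beta^{d-\deg w}w$, where the monomials $w$ are exceptional and their open cones partition $\Co(m)$. In particular they are distinct. Each rule increases their number, so the process stops. By Lemma \ref{sort} the final monomials may be taken standard. Conversely, if $w$ is standard and $\Co(w)\subseteq\Co(m)$, then $\Co(w)$ meets the open cone of a final monomial, and $w$ equals that monomial by Lemma \ref{disjoint}.
\end{proof}

\begin{corollary}\label{kirillov}
Conjecture 1 holds in $\B^\beta(C_n)$ and in $\B(C_n)$.
\end{corollary}

\begin{proof}
The letters to the right of $x_{i,i+1}$ in $w_{C_n}$ involve only indices $k>i$, and for these $\eu{x_{i,i+1}}{e_k}=0$. So $w_{C_n}$ is exceptional.
\end{proof}

\begin{example}
For $n=3$ the order is
$$z_3\prec y_{23}\prec y_{13}\prec z_2\prec y_{12}\prec z_1\prec x_{23}\prec x_{13}\prec x_{12},$$
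and the reduced form of $x_{12}x_{23}z_3$ in $\B(C_3)$ is
\begin{multline*}
z_3y_{23}y_{13}+z_3y_{13}x_{12}+y_{23}y_{13}z_2+y_{13}z_2y_{12}+y_{13}y_{12}z_1\\
+y_{13}z_1x_{12}+z_2y_{12}x_{23}+y_{12}z_1x_{23}+z_1x_{23}x_{13}+z_1x_{13}x_{12}.
\end{multline*}
\end{example}

\section{Exceptional monomials in terms of graphs}
\label{sec:graphs}

We now check that Theorem \ref{main} has the hypothesis and the conclusion of the theorem in \cite{M2}. Regard $x_{ij}$ as a {\bf negative edge} and $y_{ij}$ as a {\bf positive edge} on the vertex set $[n]$, with {\bf interval} $[i,j]$. The positive edge $z_i$ is a loop. A monomial is then a graph with an ordering of its edges. A graph is {\bf alternating} if no coordinate is positive on one of its roots and negative on another.

Following \cite[Sections 8 and 11]{M2}, consider these conditions on a graph with at most one loop.
\begin{enumerate}
\item[(i)] No two edges cross: there are no edges $(i,k)$ and $(j,l)$ with $i<j<k<l$.
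\item[(ii)] The intervals of any two nonloop positive edges share more than one point, and each such interval contains the vertex of the loop.
\item[(iii)] The interval of a negative edge does not contain the interval of a nonloop positive edge, and does not have the vertex of the loop in its interior.
\end{enumerate}
A graph satisfying (i)--(iii) is {\bf well-structured} if it is a spanning tree with one loop added. It is {\bf weakly-well-structured} if it is a forest with at most one loop added and has a positive edge at vertex $1$.

A monomial is {\bf well-labeled} if the following hold whenever the edges named are present. For $i<j<k$ and edges of either sign, $(i,j)$ is to the left of $(j,k)$, $(i,k)$ is to the left of $(i,j)$, and $(j,k)$ is to the left of $(i,k)$. For $i<j$, loops are placed as in $z_ix_{ij}$, $x_{ij}z_j$, $y_{ij}z_i$ and $z_jy_{ij}$. A monomial is {\bf good} if it is well-labeled and its graph is well-structured.

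Call a pair of distinct edges {\bf admissible} if it consists of
\begin{itemize}
\item two negative edges that do not cross, or
\item two positive edges, one of whose intervals contains the other, or
\item edges $y_{ij}$ and $x_{kl}$ with $(i,j)\ne(k,l)$ and with neither $i$ nor $j$ strictly between $k$ and $l$.
\end{itemize}
Conditions (i)--(iii) say exactly that all pairs of edges are admissible. Indeed, noncrossing intervals that share more than one point are nested, and an end of a positive edge strictly inside a negative edge gives either a crossing or a configuration forbidden by (iii).

\begin{lemma}\label{pairs}
\begin{enumerate}
\item[(a)] Distinct roots $\alpha,\gamma$ form an admissible pair if and only if $\eu\alpha\gamma=0$ or $\eu\gamma\alpha=0$.
\item[(b)] A monomial is exceptional if and only if it is well-labeled and its letters are distinct and pairwise admissible.
\item[(c)] A set of edges, listed in lexicographic order, is a standard monomial if and only if it is alternating and pairwise admissible.
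\end{enumerate}
\end{lemma}

\begin{proof}
(a) We read off from the table in Lemma \ref{sign} when both entries of a row are nonzero. In the first row this happens when $k<i<l<j$, which is a crossing. In the second it happens when $\{i,j\}$ meets both $(k,l]$ and $[k,l)$, that is, when it meets the open interval $(k,l)$ or equals $\{k,l\}$. In the third it happens when $k<i$ and $l<j$, that is, when the intervals are not nested.

(b) By (a) we need only consider admissible pairs. If such a pair has no common index, both pairings vanish by \eqref{sym}, and either order is allowed. Otherwise it has exactly one common index, so its dot product is nonzero and exactly one pairing vanishes. The orders that well-labeling prescribes for these pairs are, with $i<j<k$,
\begin{equation}\label{list}
\begin{gathered}
x_{ij}x_{jk},\quad x_{ij}y_{jk},\quad x_{jk}y_{ik},\quad x_{ij}z_j;\\
y_{ij}x_{jk},\ \ x_{ik}x_{ij},\ \ y_{ik}x_{ij},\ \ y_{ik}y_{ij},\ \ x_{jk}x_{ik},\ \ y_{jk}y_{ik},\ \ z_ix_{ij},\ \ y_{ij}z_i,\ \ z_jy_{ij}.
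\end{gathered}
\end{equation}
(The remaining patterns $y_{ij}y_{jk}$, $x_{ik}y_{ij}$ and $y_{jk}x_{ik}$ are not admissible.) In each case \eqref{values} shows that the left letter pairs to zero with the right one.

(c) Let $\alpha\prec\gamma$. By (a), \eqref{sym} and the Sign Lemma, $\eu\alpha\gamma=0$ if and only if the pair is admissible and $\alpha\cdot\gamma\ge0$. For an admissible pair the last condition means that the signs agree at the common index, if there is one.
\end{proof}

\begin{proposition}\label{good}
The graph of an exceptional monomial is a forest with at most one loop added. The exceptional monomials of degree $n$ are exactly the good monomials, and their roots have determinant $\pm2$. Every well-structured graph is the graph of a good monomial.
\end{proposition}

\begin{proof}
Two loops are not admissible, so an exceptional monomial has at most one. Suppose that $r$ of its letters involve only $r$ coordinates, and that $\ell\le1$ of them are loops. In these coordinates let $M$ be the integer matrix whose rows are the $r$ roots, and let $E$ be the matrix of the Euler form. Adding the first row of $E$ to the other rows shows that $\det E=\frac12$. The matrix $MEM^{T}$ is triangular, with diagonal entry $2$ for a loop and $1$ otherwise. Hence $(\det M)^2=2^{\ell+1}$, which forces $\ell=1$ and $\det M=\pm2$. This rules out cycles of nonloop edges. For $r=n$ it shows that the graph is a spanning tree with a loop. The second assertion now follows from Lemma \ref{pairs}(b).

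In a well-structured graph, \eqref{list} orders the edges at each vertex linearly: first those with a negative coordinate there, then the others, each group in lexicographic order. Start with the loop and add the tree edges one at a time, keeping the graph connected. Each new edge meets the earlier ones in a single vertex, so it can be inserted into the monomial in accordance with the order at that vertex.
\end{proof}

\section{Reduced forms, triangulations and volumes}
\label{sec:gen}

For a graph $G$, let $m[G]$ be the product of its edges in lexicographic order, and let $\C(G)$ be the closed cone spanned by its roots. The {\bf transitive closure} $\overline G$ is the graph with edge set $\Phi^+\cap\C(G)$, and the {\bf root polytope} of $G$ is $\Pol(G)=\conv(0,\Phi^+\cap\C(G))$. For a well-structured graph $T$, let $\mathcal A(T)$ be the set of alternating well-structured spanning subgraphs of $\overline T$, and put $f_T=\#\mathcal A(T)$. The following three theorems are due to M\'esz\'aros \cite[Sections 9--11]{M2}.

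\begin{theorem}\label{forms} {\bf (Reduced forms.)}
\begin{enumerate}
\item[(a)] If $m$ is a good monomial with graph $T$, then up to commutations every reduced form of $m$ in $\B(C_n)$ equals $\sum_{G\in\mathcal A(T)}m[G]$.
\item[(b)] Up to commutations, every reduced form of $w_{C_n}$ in $\B^\beta(C_n)$ equals $\sum_G\beta^{\,n-\#E(G)}m[G]$, summed over all alternating weakly-well-structured graphs on $[n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{good}, Theorem \ref{main} applies to $m$. By the same proposition and Lemma \ref{pairs}(c), the standard monomials of degree $n$ are the $m[G]$ with $G$ alternating and well-structured. As both cones are $n$-dimensional, $\Co(m[G])\subseteq\Co(m)$ if and only if $\C(G)\subseteq\C(T)$, that is, $G\subseteq\overline T$.

(b) The cone $\Co(w_{C_n})$ is defined by $v_1+\dots+v_k>0$ for $k\in[n]$. We must show that it contains the open cone of a standard monomial $w$ exactly when $w$ has a letter $y_{1j}$. This is sufficient, since all partial sums are nonnegative on $\Phi^+$ and positive on $y_{1j}$. Conversely, suppose the containment holds. The $n$th partial sum forces $w$ to have a letter $y_{ij}$; choose one with $i$ minimal. If $i>1$, the $(i-1)$st partial sum forces a letter $x_{kl}$ with $k<i\le l$. Then $y_{ij}\prec x_{kl}$ and $\eu{y_{ij}}{x_{kl}}<0$, which is impossible in a standard monomial.
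\end{proof}

Theorem \ref{main} also gives the terms involving $\beta$ for an arbitrary good monomial, which are not described in \cite{M2}.

\begin{theorem}\label{triang} {\bf (Triangulation and volume.)}
Let $T$ be well-structured. The polytopes $\Pol(G)$, $G\in\mathcal A(T)$, are $n$-dimensional simplices that triangulate $\Pol(T)$, and $\vol_n\Pol(T)=2f_T/n!$. For the graph of $w_{C_n}$, whose polytope is $\conv(0,\Phi^+)$, we have $f_T=\binom{2n-1}{n}$.
\end{theorem}

\begin{proof}
Let $|v|=|v_1|+\dots+|v_n|$ and $K=\{v\mid |v|\le2\}$. Every root has norm $2$, and the norm is linear on the cone of an alternating graph. So for $G\in\mathcal A(T)$ the set $\C(G)\cap K$ is the simplex spanned by $0$ and the roots of $G$. It equals $\Pol(G)$ and has volume $2/n!$. Apply Theorem \ref{main} to a good monomial with graph $T$ and take closures. This shows that the cones $\C(G)$ cover $\C(T)$, so
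$$\Pol(T)\subseteq\C(T)\cap K=\bigcup_{G\in\mathcal A(T)}\Pol(G)\subseteq\Pol(T).$$
Subwords of standard monomials are standard. By Lemma \ref{disjoint}, two of the cones $\C(G)$ therefore meet in the cone on their common edges, and the simplices meet face to face.

For the last claim we use the classical argument for Sparre Andersen's theorem \cite{SA}; the resulting volume was first found by Fong \cite{F}. Give $\R^n$ the probability density $2^{-n}e^{-|v|}$, and let $p_n$ be the probability of $\Co(w_{C_n})$, with $p_0=1$. This is the probability that a symmetric random walk stays positive for $n$ steps. Cutting a walk at its almost surely unique minimum and reversing the first part gives $\sum_{k=0}^np_kp_{n-k}=1$. Hence $\sum p_nt^n=(1-t)^{-1/2}$ and $p_n=4^{-n}\binom{2n}{n}$. On the other hand, the roots of each $G\in\mathcal A(T)$ have norm $2$ and determinant $\pm2$, so $\C(G)$ has probability $2\cdot4^{-n}$. Thus $f_T=\frac12\binom{2n}{n}=\binom{2n-1}{n}$.
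\end{proof}

\begin{theorem}\label{comm} {\bf (Commutative reductions.)}
Let $T$ be well-structured. If $\beta=0$ and all letters are allowed to commute, then every reduced form of $m[T]$ has $f_T$ terms.
\end{theorem}

\begin{proof}
Each rule turns a spanning tree with a loop into graphs of the same kind. It preserves the determinant $\pm2$ by \eqref{plane}, and it cuts the cone into cones with disjoint interiors. So the process stops, as before. A final graph $G$ has no double edge and no two roots with negative dot product, so it is alternating and $\C(G)\cap K$ has volume $2/n!$. These volumes add up to $\vol_n(\C(T)\cap K)=2f_T/n!$.
\end{proof}

\section{The bracket algebra of type $D_n$}
\label{sec:D}

The algebra $\B^\beta(D_n)$ is obtained by omitting the letters $z_i$, the rule (R5) and its mirror image. Kirillov's second conjecture \cite[Conjecture 2]{M2} asserts that $w_{D_n}=x_{12}\cdots x_{n-1,n}y_{n-1,n}$ has a unique reduced form up to commutations.

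Let $\pi:\R^n\to\R^{n-1}$ delete the last coordinate, and use the form
$$\eu uv_D=\eu{\pi u}{\pi v}+\tfrac12u_nv_n.$$
It again satisfies \eqref{sym} and is linear in $(u\cdot v,\,u\wedge v)$. Order the letters by taking the lexicographic order of type $C_{n-1}$ and replacing each $z_i$ by $x_{in}\prec y_{in}$. Call a monomial {\bf $D$-exceptional} if it is exceptional for $\eu\cdot\cdot_D$ and no letter $y_{in}$ stands to the left of a letter $x_{kn}$. In this section a standard monomial is an increasing $D$-exceptional one.

\begin{theorem}\label{typeD}
Theorem \ref{main} holds in $\B^\beta(D_n)$ for every $D$-exceptional monomial. In particular $w_{D_n}$ has a unique reduced form up to commutations.
\end{theorem}

\begin{proof}
We check the four lemmas. If at most one of $\alpha\prec\gamma$ involves the index $n$, then Lemma \ref{sign} follows from type $C_{n-1}$, since $\pi$ sends $x_{in}$ and $y_{in}$ to half of $z_i$. Now let $\alpha=e_i+se_n\prec\gamma=e_k+te_n$, with $s,t=\pm1$. If $k<i$, the two pairings are $\frac12(st-1)\le0$ and $\frac12(st+1)\ge0$. If $k=i$, both are $0$.

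For Lemma \ref{reduction} we must also preserve the new condition, which says that the nonzero last coordinates of the roots form a weakly increasing sequence. A commutation does not change this sequence, and a rule can only repeat an entry or delete entries. In Lemma \ref{sort} the only new orthogonal factor to consider is $y_{in}x_{in}$, and the new condition excludes it. The proofs of Lemma \ref{disjoint} and Theorem \ref{main} are unchanged.

Finally, $w_{D_n}$ is $D$-exceptional by the argument of Corollary \ref{kirillov} and the equality $\eu{x_{n-1,n}}{y_{n-1,n}}_D=0$.
\end{proof}

\begin{remark}
In \cite[Section 14]{M2} uniqueness is asserted for all monomials that are good in the type $D_n$ sense of \cite[Section 13]{M2}. That statement is false as it stands. Take
$$m=x_{23}x_{45}y_{34}y_{12}y_{15}.$$
Both negative edges have length one, and the conditions require only that $x_{23}$ precede $y_{34}$ and that $x_{45}$ precede $y_{15}$. So $m$ is good in that sense. After commutations we can reduce either of these two pairs, obtaining
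\begin{gather*}
x_{45}\,(y_{24}x_{23}+y_{34}y_{24}+\beta y_{24})\,y_{12}y_{15}\qquad\text{or}\\
x_{23}y_{12}\,(y_{14}x_{45}+y_{15}y_{14}+\beta y_{14})\,y_{34}.
\end{gather*}
In all six monomials, any two adjacent letters have positive dot product, so no commutation and no rule applies. These are two different reduced forms of $m$. By Theorem \ref{typeD}, Kirillov's conjecture itself is not affected.
\end{remark}

\end{document}
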